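\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Regular integral sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each conformal class of Kleinian sphere packings contains only finitely many primitive integral packings with at most a given number of exceptions to the local--global principle, and that exactly two Soddy packings have none. In dimensions at least five, we determine the scale at which the principle sets in for a typical packing of the class.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$. A {\it ball} in $\R^n\cup\{\infty\}$ is the interior of a sphere of radius $r$, an open half-space, or the exterior of a sphere of radius $r$. Its {\it bend} is $1/r$, $0$ or $-1/r$, respectively. A {\it Kleinian packing} is an infinite set $\cP$ of disjoint balls such that the complement of their union is the limit set of a geometrically finite group $\Gamma$ of M\"obius transformations. We write $\delta$ for the Hausdorff dimension of this limit set and put
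$$
\kappa=\frac{\delta}{\delta-1}.
$$
A packing is {\it integral} if all its bends are integers, and {\it primitive} if moreover they have no common factor. It is {\it bounded} if one of its balls has a negative bend $-a$, and then we call $a$ its {\it size}. The classical examples are the Apollonian circle packings and the Soddy sphere packings \cite{So}. Integral Kleinian packings exist in every dimension \cite{KK}.

An integer is {\it admissible} for an integral packing if it is congruent to a bend modulo every positive integer. An {\it exception} is an admissible integer which exceeds the least positive bend and is not itself a bend. We call a packing {\it regular} if it has no exception.

Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} conjectured that a primitive Apollonian packing has finitely many exceptions. Bourgain and Kontorovich \cite{BK} proved that the exceptions have density zero, and Fuchs, Stange and Zhang \cite{FSZ} extended this to many other circle packings. Haag, Kertzer, Rickards and Stange \cite{HKRS} disproved the conjecture by finding quadratic and quartic families of exceptions. They conjectured that the remaining, {\it sporadic}, exceptions are finite in number. Kontorovich \cite{Ko} proved that each primitive Soddy packing has finitely many exceptions.

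These theorems concern one packing at a time. They leave open which packings are regular, and how the exceptions depend on the packing. For positive ternary quadratic forms the corresponding question was treated by Watson \cite{Wa}, who showed that the number of exceptions of a primitive form tends to infinity with its discriminant. Finiteness theorems for regular quadratic polynomials and sums of polygonal numbers are given in \cite{CR,Ki}. Disregarding the integers below the minimum, as we do, is called tight regularity in \cite{Ki}.

Throughout, $\cP$ is a bounded Kleinian packing with outer ball $B_0$, and $\cF$ is the set of primitive integral M\"obius images of $\cP$, up to congruence. We assume that $\cF$ is not empty. For instance, $\cF$ may be the set of all primitive Apollonian packings, or of all primitive Soddy packings. Implied constants may depend on $\cP$, but never on the member of $\cF$.

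\begin{thm} \label{thmfinite}
Let $n\ge 2$.
\begin{enumerate}[(i)]
\item A bounded member of $\cF$ of size $a$ has $O((T/a)^{\delta})$ balls of bend at most $T$, for every $T\ge a$. If $a$ is large, it has $\gg a^{\kappa}$ exceptions below $a^{\kappa}$.
\item For every $h\ge 0$, only finitely many members of $\cF$ have at most $h$ exceptions. In particular, only finitely many are regular.
\end{enumerate}
\end{thm}

For Apollonian packings $\delta=1.3056\ldots$ by \cite{Mc}, and the families of \cite{HKRS} have $O(\sqrt T)$ elements up to $T$. So a primitive Apollonian packing of large size $a$ has $\gg a^{4.27}$ sporadic exceptions. For Soddy packings we can list the regular ones.

\begin{thm} \label{thmsoddy}
Up to congruence, there are exactly two regular primitive Soddy packings. They are generated by five mutually tangent balls with bends
$$
(0,0,1,1,1)\quad\text{and}\quad(-1,2,2,3,3).
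$$
\end{thm}

By Theorem \ref{thmfinite}(i), almost no admissible integer up to $T$ is a bend when $T=o(a^{\kappa})$. Our last theorem shows that $a^{\kappa}$ is the true threshold when $n\ge 5$.

The {\it bend function} of a M\"obius image $g\cP$ sends $B\in\cP$ to the bend of $gB$. Fix a compact set $\Omega$ of M\"obius transformations, with nonempty interior, such that $\infty\in gB_0$ for all $g\in\Omega$. Let $\cV(A)$ be the set of bend functions of those packings $A^{-1}g\cP$, $g\in\Omega$, which are integral and primitive. These packings have size $\asymp A$.

\begin{thm} \label{thmsharp}
Let $n\ge 5$, so that $\kappa<4/3$. Suppose that $T/A^{\kappa}\to\infty$ and $T/A^{3/2}\to 0$ as $A\to\infty$. Then all but $o(|\cV(A)|)$ members of $\cV(A)$ have only $o(T)$ exceptions up to $T$.
\end{thm}

For $n\le 4$, which includes the two classical cases, we do not prove that the exponent $\kappa$ is best possible.

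Section 2 contains the counting estimates and the local theory, and Section 3 contains the proofs of the theorems. As in \cite{Wa,Ki}, finiteness comes from comparing the number of admissible integers in an interval with the number of available values. Both counts must be uniform over $\cF$. For Theorem \ref{thmsharp} we use the circle method, as in \cite{BK,FSZ}, but we estimate the minor arcs on average over the packing. The key observation there is that two balls whose coordinates are congruent modulo a large integer lie far apart.

\section{Preliminaries}

We regard $\R^n\cup\{\infty\}$ as the boundary of the upper half-space model of hyperbolic space. Let $H_B$ be the hyperplane bounded by $\partial B$. If $B$ has center $c$ and radius $r$, then
\begin{equation} \label{eqdist}
\sinh d\bigl((z,h),H_B\bigr)=\frac{\bigl||z-c|^2+h^2-r^2\bigr|}{2rh}.
\end{equation}
The hyperplanes $H_B$, $B\in\cP$, bound the convex hull $\mathcal H$ of the limit set. Fix a point $o\in\mathcal H$.

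We may replace $\Gamma$ by a subgroup of finite index, so we assume that it is torsion-free and preserves orientation. We use the following standard facts; see \cite{Bo,KK}.
\begin{enumerate}[(a)]
\item The group $\Gamma$ is finitely generated and Zariski dense in $SO(n+1,1)$. It has finitely many orbits on $\cP$, and the stabilizer of $B$ acts on $H_B$ with finite covolume.
\item Every limit point is conical or bounded parabolic. There are finitely many orbits of parabolic points, and $\mathcal H/\Gamma$ is compact outside the corresponding cusps.
\item We have $n-1<\delta<n$; see \cite{DOP} and \cite{Su}.
\end{enumerate}

Give $V=\R\times\R\times\R^n$ the form $\langle x,x\rangle=|x'|^2-x_1x_2$, where $x=(x_1,x_2,x')$. A ball with center $c$ and bend $b\neq0$ has the inversive coordinates
$$
w_B=\bigl(b|c|^2-b^{-1},\ b,\ bc\bigr),\qquad \langle w_B,w_B\rangle=1,
$$
and half-spaces are obtained as limits. M\"obius transformations act linearly on these vectors. For two disjoint balls of positive bend,
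\begin{equation} \label{eqdiff}
\langle w_B-w_{B'},w_B-w_{B'}\rangle=\frac{|c-c'|^2-(r-r')^2}{rr'}>0.
\end{equation}
Bend functions are linear in $w_B$. They form one half $\mathcal C$ of the null cone of $V^*$, and a bend function determines its packing up to congruence.

Let $W=\{w_B:B\in\cP\}$, and let $\Lambda$ be the group generated by $W$. Since $\Gamma$ acts absolutely irreducibly, $\Lambda$ spans $V$, and the $\Gamma$-translates of an integral bend function span $V^*$. Hence $\Lambda$ is a lattice. The $\Gamma$-invariant quadratic form is unique up to a scalar and takes the value $1$ on $W$, so it is rational on $\Lambda$. The bend functions of the members of $\cF$ are exactly the primitive vectors of the dual lattice $\Lambda^*$ that lie on $\mathcal C$.

Let $\mathcal C_0=\{v\in\mathcal C:v(w_{B_0})<0\}$. For $v$ in a compact subset of $\mathcal C_0$, we have
\begin{equation} \label{eqcomp}
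v(w_B)\asymp|w_B|\asymp r(B)^{-1}\qquad(B\neq B_0),
\end{equation}
because the corresponding M\"obius maps are uniformly bi-Lipschitz outside $B_0$.

\begin{lem} \label{lemOS}
Let $O\subset W$ be a $\Gamma$-orbit and let $O_q$ be its image in $\Lambda/q\Lambda$. There is a positive continuous function $\Phi_O$ on $\mathcal C_0$ such that, for each fixed $q$ and $y\in O_q$,
$$
\bigl|\{w\in O: w\equiv y\ (\mathrm{mod}\ q\Lambda),\ v(w)\le X\}\bigr|\sim\frac{\Phi_O(v)}{|O_q|}X^{\delta}\qquad(X\to\infty),
$$
uniformly for $v$ in compact subsets of $\mathcal C_0$.
\end{lem}

\begin{proof}
We use the counting theorem of Oh and Shah \cite{OS}. Let $\Gamma'$ be Zariski dense and geometrically finite with exponent $\delta>1$, and let $\Gamma'w$ be a discrete orbit with $\langle w,w\rangle=1$. For any norm on $V$, the number of points of $\Gamma'w$ of norm at most $X$ is asymptotic to a positive multiple of $X^{\delta}$. The multiple is the skinning mass of $\Gamma'w$ times a factor that depends only on $\Gamma'$ and the norm.

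Take $\Gamma'$ to be the kernel of the action of $\Gamma$ on $\Lambda/q\Lambda$, and take the norm $\max(|v(w)|,\varepsilon|w|)$. For small $\varepsilon$, this norm equals $v(w)$ on $W\smallsetminus\{w_{B_0}\}$ by \eqref{eqcomp}. The group $\Gamma$ normalizes $\Gamma'$, preserves its Patterson--Sullivan density, and permutes the $\Gamma'$-orbits in $O$ transitively. So these orbits have equal skinning masses, and each class $y$ contains the same number of them. This gives the formula.

By \eqref{eqcomp}, the ratio $v'(w)/v(w)$ tends to $1$ uniformly in $w$ as $v'\to v$. This gives the continuity and the uniformity.
\end{proof}

In particular, in any fixed M\"obius image of $\cP$ and any fixed bounded region,
\begin{equation} \label{eqcount}
|\{B:r(B)\ge\rho\}|\ll\rho^{-\delta}\qquad(\rho>0).
\end{equation}
The next lemma makes this uniform, by a cusp computation of the kind found in \cite{Su}.

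\begin{lem} \label{lemcount}
For $x\in\mathcal H$ and $X\ge1$, let $N(x,X)$ be the number of $B\in\cP$ with $\sinh d(x,H_B)\le X$. Then
$$
N(x,X)\ll X^{\delta}e^{(n-\delta)d(x,o)}.
$$
If $x$ lies on one of the hyperplanes $H_B$, then $N(x,X)\ll X^{\delta}$.
\end{lem}

\begin{proof}
If $x$ is within a fixed distance of $\Gamma o$, then \eqref{eqdist} and \eqref{eqcount} give $N(x,X)\ll X^{\delta}$. Otherwise, by (b), we may assume that one of finitely many parabolic points is placed at $\infty$, and that $x=(z,h)$ with $h$ larger than any prescribed constant. The heights of the points of $\Gamma o$ are bounded, so $\log h\le d(x,\Gamma o)+O(1)$.

In these coordinates at most two balls are half-spaces, and the others are bounded. The stabilizer $\Gamma_\infty$ acts by Euclidean isometries,ocompactly on the finite part of the limit set. Only finitely many disjoint balls of radius at least $1$ can touch a given compact set. Hence every bounded ball has the form $\gamma B'$, where $\gamma\in\Gamma_\infty$ and $B'$ lies in a fixed bounded region.

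For $\rho\ge1$, there are $O(\rho^k)$ elements $\gamma\in\Gamma_\infty$ with $|\gamma(0)-z|\le\rho$. Here we may always take $k=n$. If some ball is a half-space we may take $k=n-1$, because $\Gamma_\infty(0)$ then lies in a slab.

By \eqref{eqdist}, the condition $\sinh d(x,H_{\gamma B'})\le X$ forces
$$
r(B')\gg\frac{|\gamma(0)-z|^2+h^2}{hX}.
$$
Since $2\delta>n$, it follows from \eqref{eqcount} that
$$
N(x,X)\ll1+(hX)^{\delta}\sum_{\gamma\in\Gamma_\infty}\bigl(|\gamma(0)-z|^2+h^2\bigr)^{-\delta}\ll1+X^{\delta}h^{k-\delta}.
$$
This proves the first bound. If $x\in H_B$, then $B$ is a half-space because $h$ is large. So $k=n-1<\delta$, and the second bound follows.
\end{proof}

We turn to the local theory. By strong approximation \cite{No}, a Zariski dense subgroup of the integral points of a connected, simply connected, semisimple $\Q$-group has open closure in the finite adelic points. The spinor norm has finite image on $\Gamma$, so this applies to the lift to the spin group of a subgroup of finite index.

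After shrinking $\Gamma$ once more, we may therefore assume that its closure in $GL(\Lambda\otimes\widehat{\Z})$ is a product $U=\prod_pU_p$. Here $U_p$ is open in $SO(\Lambda_p)$. Outside a finite set $\Sigma$ of primes containing $2$, the lattice $\Lambda_p$ is unimodular and $U_p$ is its spinor kernel.

\begin{lem} \label{lemlocal}
There are $q_0\ge1$ and $c_0>0$ with the following properties, for every primitive vector $v\in\Lambda^*\cap\mathcal C$.
\begin{enumerate}[(i)]
\item The admissible integers form a nonempty union of residue classes modulo $q_0$.
\item If $n\ge4$ and $k$ is admissible, then there is a $\Gamma$-orbit $O\subset W$ such that, for every multiple $q$ of $q_0$,
$$
|\{y\in O_q:v(y)\equiv k\ (\mathrm{mod}\ q)\}|\ge c_0|O_q|/q.
$$
\end{enumerate}
\end{lem}

\begin{proof}
An integer is admissible if and only if it lies in $\prod_pv(U_pw)$ for one of finitely many orbit representatives $w\in W$. Let $\mu_p$ be the image under $v$ of the invariant probability measure on $U_pw$. Its support is $v(U_pw)$.

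First, let $p\notin\Sigma$. By Witt's theorem, $SO(\Lambda_p)$ is transitive on the vectors of norm $1$. The stabilizer of $w$ has all units as spinor norms, so $U_p$ is transitive as well. Since $v$ is primitive and null, there are coordinates on $\Lambda_p$ in which
$$
\langle x,x\rangle=x_1x_2+f(x'),\qquad v(x)=x_1,
$$
with $f$ unimodular of rank $n$. All fibers of $v$ on the quadric $\langle x,x\rangle=1$ are smooth modulo $p$. The fiber over a nonzero residue has $p^n$ points, and the fiber over $0$ has $p\,|\{x':f(x')=1\}|$ points. Hence $\mu_p$ has an everywhere positive density on $\Z_p$, equal to $1+O(p^{-(n-1)/2})$.

Next, let $p\in\Sigma$. The pairs $(v,x)$, with $v\in\Lambda_p^*$ primitive and null and $x\in U_pw$, form a compact $p$-adic manifold. The tangent space $x^{\perp}$ is nondegenerate while $\ker v$ is degenerate, so $v$ does not vanish on $x^\perp$. Thus $(v,x)\mapsto(v,v(x))$ is a submersion. It follows that $\mu_p$ has a density which is locally constant as a function of $(v,k)$. By compactness, this density takes finitely many values and is invariant under $k\mapsto k+p^{e_p}$, for some $e_p$ independent of $v$ and $w$.

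Now (i) holds with $q_0=\prod_{p\in\Sigma}p^{e_p}$. Part (ii) follows by multiplying the local densities, since $\sum_pp^{-(n-1)/2}$ converges for $n\ge4$.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thmfinite}]
(i) Center the outer sphere at the origin, and put $x=(0,1/a)$. This point lies on the hyperplane of the outer ball. By \eqref{eqdist}, an inner ball $B$ of bend $b$ satisfies $\sinh d(x,H_B)\le b/a$. So Lemma \ref{lemcount} shows that at most $C(T/a)^{\delta}$ balls have bend at most $T$, where $C$ depends only on $\cP$.

Let $b_{\min}$ be the least positive bend. The limit set has measure zero, so summing volumes over dyadic ranges of bends gives
$$
1=\sum_{b>0}(a/b)^n\ll(b_{\min}/a)^{\delta-n}.
$$
Hence $b_{\min}\ll a$.

Choose $c\in(0,1)$ with $Cc^{\delta-1}\le1/(2q_0)$, and put $T=ca^{\kappa}$. Then $C(T/a)^{\delta}\le T/(2q_0)$. By Lemma \ref{lemlocal}(i), the number of exceptions up to $T$ is at least $T/(2q_0)-O(a)$. This proves (i), because $\kappa>1$.

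(ii) By (i), it suffices to show that $\cF$ has finitely many members of each size, and finitely many unbounded members.

For a member of size $a$, we may assume that its bend function satisfies $v(w)=-a$, where $w$ is one of finitely many orbit representatives. Identify $V^*$ with $V$, and write $v=-aw+v'$. Then $v'$ lies in a fixed lattice in $w^{\perp}$, and $\langle v',v'\rangle=-a^2$. By \cite{BH}, such vectors form finitely many orbits under the integral orthogonal group of that lattice. By (a), the stabilizer of $w$ in $\Gamma$ has finite index in this group. So there are finitely many members of size $a$.

For an unbounded member, the ray of $v$ corresponds to a limit point. If this point were conical, a sequence of $\Gamma$-translates of $v$ would tend to $0$, which is impossible in the lattice $\Lambda^*$. So it is parabolic. There are finitely many orbits of parabolic points, and each ray contains at most one primitive vector.
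\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsoddy}]
Kontorovich \cite{Ko} proved that the bends of a primitive Soddy packing lie in two residue classes modulo $3$ and include all large integers in these classes. Thus the admissible integers are exactly the integers in these two classes.

Let $w_0,\dots,w_4$ be the vectors of five mutually tangent balls, and put $\rho_i=\sum_jw_j-3w_i$. The packing is the union of the orbits of the $w_j$ under the reflections $\sigma_i$ in the $\rho_i$. We have
$$
\sigma_iw_i=w_i+\rho_i,\qquad \sigma_iw_j=w_j,\qquad \langle\rho_i,\rho_i\rangle=12,\qquad\langle\rho_i,\rho_j\rangle=-6\qquad(j\ne i).
$$
So the $\rho_i$ are the simple roots of a Coxeter group in its geometric representation. For a reduced word,
$$
\sigma_{i_1}\cdots\sigma_{i_l}w_i-w_i=\sum_{t:\ i_t=i}\sigma_{i_1}\cdots\sigma_{i_{t-1}}\rho_i.
$$
All summands are positive roots \cite[\S5.4]{Hu}, and the first one contains $\rho_i$ with coefficient $1$. Hence every further ball has a vector of the form
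\begin{equation} \label{eqroots}
w_i+\rho_i+\sum_jn_j\rho_j\qquad(n_j\in\Z_{\ge0}).
\end{equation}

\noindent\textbf{Step 1.} We show that no other packing is regular. The bends $b_0\le\dots\le b_4$ of a quintuple have a positive sum $S$, and $S^2=3\sum b_i^2$. In a regular packing, choose a quintuple in the orbit with $S$ minimal. Then the numbers $d_i=S-3b_i$ are nonnegative multiples of $3$. By \eqref{eqroots}, every further bend is at least $\min_i(b_i+d_i)=b_4+d_4$.

One of $b_4+1$ and $b_4+2$ is admissible, and hence is a bend. This forces $d_4=0$. Put $m=b_4$ and $t_j=m-b_j$. Then $\sum t_j=2m$ and $\sum t_j^2=2m^2$, which gives
\begin{equation} \label{eqdescartes}
(t_0-t_1-t_2-t_3)^2=4(t_1t_2+t_1t_3+t_2t_3).
\end{equation}
By \eqref{eqroots}, every further bend has the form $m+2t_i+3\sum n_jt_j$. So $m+1$ is not a bend, and the admissible classes are those of $m$ and $m-1$.

If $b_1\le0$, then two of the balls are half-spaces, and the quintuple is $(0,0,1,1,1)$. Otherwise every admissible integer between $b_1$ and $m$ is one of $b_1,\dots,b_4$. Thus $\{0,t_3,t_2,t_1\}$ is an initial segment of the sequence $0,1,3,4,6,\dots$, and $(t_3,t_2,t_1)$ is one of
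$$
(0,0,0),\ (0,0,1),\ (0,1,1),\ (1,1,1),\ (0,1,3),\ (1,1,3),\ (1,3,3),\ (1,3,4).
$$
The corresponding values of $t_1t_2+t_1t_3+t_2t_3$ are $0,0,1,3,3,7,15,19$, so \eqref{eqdescartes} excludes the last five triples. The first gives $m=0$, which is impossible. Since $t_0\ge t_1$, the remaining two give $(0,0,1,1,1)$ and $(-1,2,2,3,3)$.

\noindent\textbf{Step 2.} We show that these two packings are regular. As in \cite{Ko}, we parametrize the neighbors of one ball by a Hermitian form. Let $\zeta=e^{\pi i/3}$, identify $\R^3$ with $\mathbb C\times\R$, and let $w_*=(0,0,(0,-1))$ be the lower half-space. For coprime $\alpha,\beta\in\Z[\zeta]$, the Ford ball at $\alpha/\beta$ has the vector
$$
w_{\alpha,\beta}=\bigl(2|\alpha|^2,\ 2|\beta|^2,\ (2\alpha\bar\beta,1)\bigr).
$$
The ball $w_*$ and the Ford balls at $\infty,0,1,\zeta$ are mutually tangent. The four reflections fixing $w_*$ are the reflections in the faces of the regular ideal tetrahedron with these vertices. They preserve the set of Ford balls and generate the classical tetrahedral tessellation, whose vertex set is $\Q(\zeta)\cup\{\infty\}$. So all Ford balls belong to the Soddy packing of this quintuple.

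For any bend function $v$, the expression $v(w_{\alpha,\beta})+v(w_*)$ is a Hermitian form in $(\alpha,\beta)$. It is determined by its values at $(1,0),(0,1),(1,1),(\zeta,1)$. Let $w_*$ correspond to a ball of bend $1$ in $(0,0,1,1,1)$, or to the ball of bend $-1$ in $(-1,2,2,3,3)$. In both cases the four values can be arranged as $1,1,2,2$, so the form is $|\alpha|^2+|\beta|^2$.

By Liouville's formula, this form represents $N$ in $12\sum_{d\mid N,\,3\nmid d}d$ ways. Dividing the generating Dirichlet series by the zeta function of $\Q(\zeta)$, we find that for $3\nmid N$ the number of coprime representations is
$$
12N\prod_{p\mid N}\Bigl(1-\Bigl(\frac p3\Bigr)\frac1p\Bigr)>0.
$$
Hence, for every positive $N$ prime to $3$, the first packing has the bend $N-1$ and the second has the bend $N+1$. These numbers exhaust the positive admissible integers.
\end{proof}

In the rest of the article $n\ge5$, $A$ and $R$ are large, and $T=AR$. Fix constants $0<c_1<c_2$, on which implied constants may depend, and put
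$$
W_R=\{w\in W: c_1R\le|w|\le c_2R\}.
$$
Then $|W_R|\ll R^{\delta}$ by \eqref{eqcount}. For a nonzero $u\in\Lambda$, let $m(u)$ be the largest integer $m$ with $u\in m\Lambda$, and put
$$
Z(u)=\frac{m(u)R}{|u|}.
$$

\begin{lem} \label{lempairs}
We have
$$
\sum_{\substack{w,w'\in W_R\\ w\ne w'}}Z(w-w')^{11/10}\ll R^{2\delta}.
$$
\end{lem}

\begin{proof}
Fix $w=w_B\in W_R$. For $1\le Y\ll R$ and $1\le m\ll R$, let $M(Y,m)$ be the number of $w'\in W_R$ with $|w-w'|\le Y$ and $w-w'\in m\Lambda$. We bound this number in two ways.

First, the form has bounded denominators on $\Lambda$. So if two distinct vectors of $W_R$ are congruent modulo $m\Lambda$, then \eqref{eqdiff} shows that the centers of their balls are $\gg m/R$ apart. All these centers lie within $O(1/R)$ of the limit set. By \eqref{eqcount} and (c), the $\rho$-neighborhood of the limit set has volume
$$
\ll\rho+\sum_{B\ne B_0}\min\bigl(r(B)^n,\rho\, r(B)^{n-1}\bigr)\ll\rho^{n-\delta}\qquad(\rho\ll1).
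$$
Taking $\rho\asymp m/R$, we obtain
\begin{equation} \label{eqM1}
M(Y,m)\ll(R/m)^{\delta}\le R^{\delta}m^{-4}.
\end{equation}

Second, let $\xi\in\partial B$ and $x=(\xi,Y/R)$. The point $x$ is within a bounded distance of the ray from $o$ to $\xi$, which lies in $\mathcal H$, and $e^{d(x,o)}\ll R/Y$. If $w_{B'}\in W_R$ and $|w-w_{B'}|\le Y$, then the center of $B'$ is within $O(Y/R)$ of $\xi$. So $\sinh d(x,H_{B'})\ll Y$ by \eqref{eqdist}. Since $2\delta-n>3$, Lemma \ref{lemcount} gives
\begin{equation} \label{eqM2}
M(Y,m)\ll Y^{\delta}(R/Y)^{n-\delta}\ll R^{\delta}(Y/R)^3.
\end{equation}

Combining \eqref{eqM1} and \eqref{eqM2} with the weights $3/5$ and $2/5$, we get
$$
(mR/Y)^{11/10}M(Y,m)\ll R^{\delta}m^{-13/10}(Y/R)^{1/10}.
$$
It remains to sum over $m$, over dyadic values of $Y$, and over $w$.
\end{proof}

Let $F$ be a multiple of the dual quadratic form that is integral on $\Lambda^*$. We use a Euclidean norm on $V^*$ for which $F$ is diagonal with entries $\pm1$ in an orthonormal basis, and the dual norm on $V$. Write $e(t)=e^{2\pi it}$. For an integer $Q\ge1$, let $\mathfrak M\subset\R/\Z$ be the set of points within $Q/T$ of a fraction with denominator at most $Q$, and let $\mathfrak m$ be its complement. For $u\in\Lambda$, define
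$$
I(u)=\sum_{v\in\Lambda^*,\ F(v)=0}e^{-\pi|v|^2/A^2}\int_{\mathfrak m}e(\beta v(u))\,d\beta.
$$

\begin{lem} \label{lemminor}
We have $I(0)\ll A^n$. If $0<|u|\le2c_2R$, then
$$
I(u)\ll A^{n-3/2}+\frac{A^n}{T}\,Q^{-1/10}Z(u)^{11/10}.
$$
\end{lem}

\begin{proof}
We have $I(u)=\int_0^1\int_{\mathfrak m}\Theta(\alpha,\beta u)\,d\beta\,d\alpha$, where
$$
\Theta(\alpha,\xi)=\sum_{v\in\Lambda^*}e^{-\pi|v|^2/A^2}e\bigl(\alpha F(v)+v(\xi)\bigr).
$$
By Dirichlet's theorem, write $\alpha=j/q+\theta$ with $(j,q)=1$, $q\le A$ and $|\theta|\le1/(qA)$. Put
$$
K=q(1+4A^4\theta^2)^{1/2},\qquad \eta=K/A\le3.
$$
The set of $\alpha$ for which $K$ lies in a dyadic range $[K_0,2K_0)$ has measure $O(K_0^2/A^2)$.

Apply Poisson summation in each residue class modulo $q$. The resulting Gauss sums are $O(q^{(n+2)/2})$, and the Gaussian integrals can be evaluated exactly. This gives
\begin{equation} \label{eqtheta}
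\Theta(\alpha,\xi)\ll A^{n+2}K^{-(n+2)/2}\sum_{y\in\Lambda}e^{-\pi|q\xi-y|^2/\eta^2}.
\end{equation}
The last sum is bounded. Summing over dyadic $K$, we obtain $I(0)\ll\sum_KA^nK^{1-n/2}\ll A^n$.

Now let $u=mu_0$ with $u_0$ primitive, and put $Z=Z(u)$. We integrate the sum in \eqref{eqtheta} at $\xi=\beta u$, separating the terms with $y\in\Z u_0$ from the others.

Let $\Lambda'$ be the projection of $\Lambda$ to the Euclidean orthogonal complement of $u_0$. Integrated over all of $\R/\Z$, the terms with $y\notin\Z u_0$ give
$$
D(\eta)=\frac{\eta}{|u_0|}\sum_{0\ne y\in\Lambda'}e^{-\pi|y|^2/\eta^2}.
$$
We have $D(3)\ll1$, since the integrand is bounded. The function $\phi(t)=\sum_{j\ne0}e^{-\pi j^2t^2}$ satisfies $t\phi(t)\asymp(1+t)e^{-\pi t^2}$. Hence $\phi(\ell/\eta)\ll\eta\,\phi(\ell/3)$ for all $\ell>0$. Applying this on each line through the origin in $\Lambda'$, we find that $D(\eta)\ll\eta^2D(3)\ll\eta^2$.

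The terms with $y\in\Z u_0$ are Gaussians in $\beta$, centered at the fractions with denominator $qm$. Their total mass on $\R/\Z$ is $\eta/|u_0|=KZ/T$, and their width is at most $KZ/T$. Also $qm\ll KZ$. So if $KZ/Q$ is smaller than a suitable constant, every point of $\mathfrak m$ is at least $Q/(KZ)$ widths away from all the centers. In every case, the integral of these terms over $\mathfrak m$ is therefore
$$
\ll\frac{KZ}{T}\Bigl(\frac{KZ}{Q}\Bigr)^{1/10}.
$$

Summing over dyadic $K\le3A$, we obtain
$$
I(u)\ll\sum_K\Bigl(A^{n-2}K^{3-n/2}+\frac{A^n}{T}Q^{-1/10}Z^{11/10}K^{21/10-n/2}\Bigr).
$$
The lemma follows because $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
The set $\cV(A)$ consists of the primitive vectors of $\Lambda^*$ in $A\Omega'$, where $\Omega'$ is a compact subset of $\mathcal C_0$ with nonempty interior. The form $F$ is isotropic over $\Q$ and has at least five variables. So the asymptotic formula for its primitive zeros \cite{HB} gives $|\cV(A)|\gg A^n$. Put
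$$
R=T/A,\qquad\mu=R^{\delta}/T.
$$
By hypothesis, $\mu\to\infty$.

Fix $\varepsilon\in(0,1/2)$. By \eqref{eqcomp}, we can choose $c_1$ and $c_2$ so that, for all $v\in\cV(A)$, the set $W_R$ contains every $w\in W$ with $\varepsilon T\le v(w)\le T$. Then fix $Q$ with $Q^{-3}<\varepsilon$. From here on, implied constants may depend on $\Omega$ and $\varepsilon$, but not on $Q$.

Put $q=q_0Q!$ and $J=\lfloor T/(qQ^3)\rfloor$. For $v\in\cV(A)$, define
$$
f_v(k)=|\{w\in W_R:v(w)=k\}|,\qquad \tilde f_v(k)=\frac1J\sum_{0\le j<J}f_v(k-qj),
$$
and let $S_v(\beta)=\sum_kf_v(k)e(k\beta)$.

\noindent\textbf{Step 1.} We bound $\tilde f_v$ from below. Let $k\in[2\varepsilon T,T]$ be admissible. Then $J\tilde f_v(k)$ is the number of $w\in W$ with
$$
v(w)\equiv k\pmod q,\qquad k-qJ<v(w)\le k.
$$
Apply Lemma \ref{lemOS} to $v/A$ and to the classes provided by Lemma \ref{lemlocal}(ii). If $A$ is large in terms of $Q$ and $\varepsilon$, we get
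$$
J\tilde f_v(k)\gg\frac1q\Bigl(\Bigl(\frac kA\Bigr)^{\delta}-\Bigl(\frac{k-qJ}A\Bigr)^{\delta}\Bigr)\gg\frac{JR^{\delta-1}}A.
$$
Thus $\tilde f_v(k)\gg\mu$, uniformly in $v$ and $k$.

\noindent\textbf{Step 2.} We compare $f_v$ with $\tilde f_v$. The Fourier series of $\tilde f_v$ is $S_v(\beta)$ multiplied by $J^{-1}\sum_{j<J}e(qj\beta)$. This multiplier has modulus at most $1$, and it equals $1+O(Q^{-2})$ on $\mathfrak M$. Moreover, $\mathfrak M$ has measure $O(Q^3/T)$, and $S_v\ll R^{\delta}=\mu T$. Parseval's identity gives
$$
\sum_k|f_v(k)-\tilde f_v(k)|^2\ll Q^{-1}\mu^2T+\int_{\mathfrak m}|S_v(\beta)|^2\,d\beta.
$$
The last integral is defined and nonnegative for every $v\in\Lambda^*$. So we may majorize $\cV(A)$ by the Gaussian weight on all zeros of $F$. Lemmas \ref{lempairs} and \ref{lemminor} then give
$$
\sum_{v\in\cV(A)}\int_{\mathfrak m}|S_v(\beta)|^2\,d\beta\ll\sum_{w,w'\in W_R}I(w-w')\ll A^n\mu^2T\Bigl(\frac1\mu+\frac T{A^{3/2}}+Q^{-1/10}\Bigr).
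$$

\noindent\textbf{Step 3.} We count the exceptions. Let $E_v$ be the number of exceptions up to $T$. An exception $k\in[2\varepsilon T,T]$ has $f_v(k)=0$. By Step 1, it contributes $\gg\mu^2$ to $\sum_k|f_v(k)-\tilde f_v(k)|^2$. By Step 2 and the hypotheses on $T$,
$$
\limsup_{A\to\infty}\frac1{|\cV(A)|}\sum_{v\in\cV(A)}\frac{E_v}T\le2\varepsilon+O(Q^{-1/10}).
$$
Let $Q\to\infty$, and then $\varepsilon\to0$. The mean of $E_v/T$ tends to $0$, and the theorem follows from Markov's inequality.
\end{proof}

\end{document}
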